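\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbf H}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{On the number of distinct up-down numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

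\begin{abstract}
For $\sigma\in\{1,-1\}^N$, the up-down number $C(\sigma)$ counts the permutations of $N+1$ letters whose pattern of rises and falls is $\sigma$. We prove that these $2^N$ numbers take at least $(2e)^{N/3-o(N)}$ distinct values, where $(2e)^{1/3}=1.758\ldots$. On signatures with exactly $f\leq 0.199N$ falls we find the exact growth rate: the number of distinct values is $\binom Nf e^{-o(N)}$. We also prove that the up-down numbers occupy $\Pi^{1-o(1)}$ residue classes modulo the product $\Pi$ of the primes between $(N+1)/2$ and $N+1$. The proofs recover information about a signature, from its two ends inwards, out of the residues of $C(\sigma)$ modulo large primes.
\end{abstract}

\maketitle

\section{Introduction}

A permutation $\pi$ of $\{1,\ldots,N+1\}$ has a rise at $i$ if $\pi(i+1)>\pi(i)$, and a fall otherwise. Recording $+1$ for each rise and $-1$ for each fall gives its signature $\sigma\in\{1,-1\}^N$. The up-down number $C(\sigma)$ is the number of permutations with signature $\sigma$. It is also called a ribbon number, or the descent set statistic. This paper is about
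$$V_N=\#\big\{C(\sigma):\sigma\in\{1,-1\}^N\big\},$$
which measures how far a pattern of rises and falls is determined by its frequency. Reversing or negating $\sigma$ does not change $C(\sigma)$, and counting orbits gives
\begin{equation}\label{trivial}
V_N\leq 2^{N-2}+2^{\lfloor N/2\rfloor-1}.
\end{equation}
There are further coincidences, as table 1 shows.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
$N$ & values of $C(\sigma)$ & $V_N$ & bound (\ref{trivial})\\
\hline\hline
1 & 1 & 1 & 1\\
2 & 1, 2 & 2 & 2\\
3 & 1, 3, 5 & 3 & 3\\
4 & 1, 4, 6, 9, 11, 16 & 6 & 6\\
5 & 1, 5, 10, 14, 19, 26, 35, 40, 61 & 9 & 10\\
\hline
\end{tabular}
\end{center}
\vspace{0.1in}
\caption{The first coincidence not explained by symmetry is $C({-}{-}{+}{-}{-})=C({-}{+}{+}{+}{-})=19$.}
\end{table}

MacMahon \cite{MacMahon} gave a formula for each $C(\sigma)$, and Niven \cite{Niven} showed that the alternating signatures give the maximum. The sizes of the up-down numbers have been studied through their moments \cite{MS,Luck}. Brown, Fink and Willbrand \cite{BFW} set out to describe the whole collection of up-down numbers of a given length, including its fine arithmetic structure. They proved that $C(\sigma)$ takes only the values $\pm1$ modulo an odd prime $p$ when $N=p-1$, and only the values $0,\pm1$ when $N=p$. Further congruences, based on the theorems of Lucas and Dickson, appear in \cite{CEPR,Huang}.

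The coincidence problem has been solved for ribbon Schur functions, of which the up-down numbers are specialisations. Billera, Thomas and van Willigenburg \cite{BTW} classified the equalities between these functions, and Rubey \cite{Rubey} counted the distinct ones. This bounds $V_N$ from above only. Sets of values have also been studied for linear extensions of posets \cite{KS,CP}, and for spanning trees, where Chan, Kontorovich and Pak \cite{CKP} proved exponential growth. The constructions in \cite{KS,CKP} reduce to continued fractions, that is, to products of $2\times2$ matrices. The recursion for $C(\sigma)$ has unbounded order, and we know of no exponential lower bound for $V_N$ in the literature.

We prove that $V_N>1.758^N$ for all large $N$. When fewer than about a fifth of the steps are falls, we prove that there are as many values as signatures, up to a subexponential factor.

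The starting point is the following feature of the congruences in \cite{BFW}. Up to sign, the residue of $C(\sigma)$ modulo a prime $p>(N+1)/2$ depends only on the first and last $N+1-p$ entries of $\sigma$. As $p$ decreases, new entries come into play. The main work is to show that a whole block of consecutive primes separates the possible new entries about as well as a random function would.

Several general ideas are borrowed. The use of a random parameter to make collisions unlikely is universal hashing \cite{CW}, and the reuse of one short random seed for many successive blocks comes from the theory of extractors \cite{NZ}. We count large Fourier coefficients through a high moment, as in Vinogradov's method. Lemma \ref{amplify} is a variant of the doubling argument of \cite{CDG}, and the use of Rolle's theorem in lemma \ref{rolle} is classical in two-point interpolation \cite{Polya}. The one deep result we quote is the theorem of Guth and Maynard \cite{GM} on primes in almost all short intervals.

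The results are stated in \S2. The recursions we need are collected in \S3, and \S4 contains the proofs.

\section{Statement of results}

Logarithms are natural, and $h(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$.

\subsection{Exponentially many values}

\begin{thm}\label{main}
As $N\to\infty$,
$$V_N\geq (2e)^{N/3-o(N)}.$$
In particular, $V_N>1.758^N$ for all sufficiently large $N$.
\end{thm}

The standard interpretations of $C(\sigma)$ (see \cite{Huang} for the last one) give the following restatement.

\begin{cor}
For large $n$, each of the following takes more than $1.758^n$ values: the number of linear extensions of a poset whose Hasse diagram is a path on $n$ vertices; the number of standard Young tableaux of a ribbon with $n$ cells; the dimension of a projective indecomposable module of the $0$-Hecke algebra $H_n(0)$.
\end{cor}

\subsection{Signatures with a given number of falls}

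Let $V_{N,f}$ be the number of distinct values of $C$ on the $\binom Nf$ signatures of length $N$ with exactly $f$ falls. Theorem \ref{main} follows from the case $f=\lfloor N/2\rfloor$ of the next result.

\begin{thm}\label{falls}
Uniformly for $0\leq f\leq N$,
$$V_{N,f}\geq e^{-o(N)}\min\Big\{\binom Nf,\ e^{N/3}\binom Nf^{1/3}\Big\}.$$
\end{thm}

The first term is the smaller one when $\binom Nf\leq e^{N/2}$, and it is also an upper bound for $V_{N,f}$. Let $\delta_0=0.1997\ldots$ be the smaller root of $h(\delta)=1/2$.

\begin{cor}\label{sharp}
If $f/N\to\delta$, where $\delta\leq\delta_0$ or $\delta\geq1-\delta_0$, then
$$\lim_{N\to\infty}\frac1N\log V_{N,f}=h(\delta).$$
\end{cor}

\subsection{Residue classes}

By \cite{BFW}, the up-down numbers miss almost every residue class modulo a prime equal to $N$ or $N+1$. On the exponential scale, no such restriction survives when the large primes are taken together.

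\begin{thm}\label{residues}
Let $\Pi=e^{N/2+o(N)}$ be the product of the primes $p$ with $(N+1)/2<p\leq N+1$. The up-down numbers of length $N$ occupy $\Pi^{1-o(1)}$ residue classes modulo $\Pi$.
\end{thm}

\begin{rem}
The constant in theorem \ref{main} arises as follows. One step inwards from both ends of a signature uncovers two entries, and so $2\log2$ units of information. The primes above $N/2$ record one unit per step. After $N/3$ steps the primes between $N/4$ and $N/3$ also become usable, and the rate rises to $3/2>2\log 2$. The total recorded is
$$\frac N3+\frac N6\cdot 2\log2=\frac N3\log(2e).$$
We expect that $V_N=2^{N-o(N)}$, and that corollary \ref{sharp} holds for every $\delta$. We do not prove this. Our method loses information during the first $N/3$ steps when $h(\delta)>1/2$.
\end{rem}

\section{Recurrence relations and reduction modulo a prime}

Put $n=N+1$. We encode $\sigma$ by bits $\eps_1,\ldots,\eps_{n-1}$, where $\eps_t=1$ at a fall and $\eps_t=0$ at a rise. We also set $\eps_0=\eps_n=0$.

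\subsection{A linear recursion}

For $0\leq s<t\leq n$, define the sum over chains
\begin{equation}\label{chain}
G(s,t)=\sum_{m\geq0}\ \sum_{s=t_0<t_1<\cdots<t_{m+1}=t}\frac{(-1)^m\,\eps_{t_1}\cdots\eps_{t_m}}{(t_1-t_0)!\cdots(t_{m+1}-t_m)!}.
\end{equation}
The permutations whose falls lie in a given set are counted by a multinomial coefficient. Inclusion-exclusion then gives MacMahon's formula
\begin{equation}\label{B}
B(\eps):=n!\,G(0,n)=(-1)^{\eps_1+\cdots+\eps_{n-1}}\,C(\sigma).
\end{equation}
The integer $B(\eps)$ is unchanged when $\eps$ is reversed.

Such sums are computed by the following recursion. Suppose that bits $b_t\in\{0,1\}$ and an \emph{input} sequence $u_t$ are given, for $t$ in an interval of integers with a least element. Put
\begin{equation}\label{rec}
y_t=u_t-\sum_{s<t}\frac{x_s}{(t-s)!},\qquad x_t=b_ty_t.
\end{equation}
We use this over $\Q$, and over rings $\Z/q$ in which the relevant factorials are invertible. For example, the indices $t\geq1$, the input $u_t=1/t!$ and the bits $b_t=\eps_{n-t}$ give $y_t=G(n-t,n)$. If the indices start at $0$, the generating series satisfy
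\begin{equation}\label{gen}
u(z)=y(z)+(e^z-1)\,x(z).
\end{equation}

\begin{defn}
An index $t$ is \emph{live} if $y_t\neq0$. The \emph{state} on an interval $J$ of indices is the vector
$$\xi_t=u_t-\sum_{s<\min J}\frac{x_s}{(t-s)!}\qquad(t\in J).$$
\end{defn}

The state depends only on the input and the bits before $J$. By (\ref{rec}), it is nonzero if and only if $J$ contains a live index.

\subsection{Reduction modulo a prime}\label{array}

Let $p$ be a prime and write $n=kp+r$, where we assume $0\leq k,r<p$. The \emph{array} of $p$ consists of the positions $ip+a$ with $0\leq i\leq k$ and $0\leq a\leq r$. We call $i$ the row and $a$ the column of such a position. The congruence
$$\Big(\sum z_l\Big)^n\equiv\Big(\sum z_l^p\Big)^k\Big(\sum z_l\Big)^r\pmod p$$
gives the Lucas--Dickson rule for the multinomial coefficients in (\ref{B}). The coefficient of a chain vanishes modulo $p$ unless the chain lies in the array and its columns increase weakly. In that case it is congruent to $k!\,r!$ times the product of the weights of the steps, where a step across $i$ rows and $a$ columns has weight $1/(i!\,a!)$.

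Let $y^{(i)}_a$ be the sum over such chains from $0$ to $ip+a$, with these weights and with a factor $-\eps_t$ for each interior point $t$. We take $y_0^{(0)}=1$. Sorting the chains by their last step shows that row $i$ satisfies (\ref{rec}), with bits $b_a=\eps_{ip+a}$ and input
\begin{equation}\label{input}
u^{(i)}(z)=e^z\Big(\frac1{i!}-\sum_{l<i}\frac{x^{(l)}(z)}{(i-l)!}\Big).
\end{equation}
We obtain
\begin{equation}\label{lucas}
B(\eps)\equiv k!\,r!\;y^{(k)}_r\pmod p.
\end{equation}

\begin{example}
For $n=p$, this says $B(\eps)\equiv1$. For $n=p+1$, it says $B(\eps)\equiv1-\eps_1-\eps_p$. These are the two congruences of \cite{BFW}.
\end{example}

\section{Proofs}

Fix $\delta\in(0,1)$, and put $h=h(\delta)$ and $\rho=\max(2^{-1/5},\delta,1-\delta)<1$. An \emph{ordinary} bit is a random bit which equals $1$ with probability $\delta$, independently of all other bits. We assume throughout that $n$ is sufficiently large. We write $\ee(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer.

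We shall construct a random signature and bound the entropy of its up-down number from below.

\subsection{A random signature}\label{model}

Put
$$\ell=\lfloor n^{1/7}\rfloor,\qquad g=6\ell,\qquad L=7\ell,\qquad w=2\lceil\log^2n\rceil.$$
The \emph{depth} of a position $t$ is $\min(t,n-t)$. At each end of the signature, the positions of depths $1,\ldots,\ell$ form the \emph{margin}, and the next $7\ell^6$ positions form the \emph{seed}. All bits outside the two seeds are ordinary. The seeds have total length $o(n)$.

Each seed is divided into $\ell^5$ \emph{cells} of length $L$. The cells are numbered $1,\ldots,\ell^5$ and the places in a cell are numbered $0,\ldots,L-1$, both in order of increasing depth. Independently for each cell, the set of places carrying a $1$ is chosen as follows.
\begin{itemize}
\item With probability $1/2$, it is empty.
\item With probability $1/4$, it is a uniformly random singleton.
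\item With probability $1/4$, we choose integers $s,a'\in[0,w)$ and $a\in[0,g)$ uniformly and independently, and take a uniformly random subset of
$$T(s,a,a')=\{s,\ s+a,\ s+g,\ s+g+a',\ s+g+w\}.$$
\end{itemize}
The law of $\eps$ is invariant under reversal.

Consider the following condition on a sequence of random bits.
\begin{itemize}
\item[$(*)$] Given all bits before an index $t$, any $m$ specified bits with indices $\geq t$ are all equal to $1$ with probability at most $2\rho^m$.
\end{itemize}
Ordinary bits satisfy $(*)$. So do the bits of a margin and its seed, read in order of increasing depth. Indeed, $m$ ones in a seed occupy at least $m/5-1$ cells other than the current one, and each of these is non-empty with probability at most $1/2$.

\subsection{Zeros of the recursion}

In the first two lemmas we work over $\F_p$, and all indices lie in one interval of $p$ consecutive integers.

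\begin{lem}\label{vdm}
Let $J$ be an interval. Any $|J|$ or fewer of the vectors $(1/(t-s)!)_{t\in J}$, with distinct $s<\min J$, are linearly independent.
\end{lem}

\begin{proof}
Let $c=\max J$. After multiplying the vector indexed by $s$ by the unit $(c-s)!$, its entry at $t=c-i$ is $(c-s)(c-s-1)\cdots(c-s-i+1)$. This is a monic polynomial of degree $i$ in $c-s$. The numbers $c-s$ are distinct modulo $p$, so Vandermonde's determinant gives the result.
\end{proof}

\begin{lem}\label{spread}
Consider the recursion $(\ref{rec})$ with a fixed input and random bits satisfying $(*)$. Let $J$ be an interval with $|J|\geq2m$, let $\xi$ be the state on $J$, and let $\nu$ be the number of $s<\min J$ with $x_s\neq0$.
\begin{enumerate}
\item[(i)] For every fixed vector $\xi^0$, we have $\PP(\xi=\xi^0,\ \nu\geq m)\leq2p\rho^m$.
\item[(ii)] Suppose the input is a non-trivial linear combination of at most $m$ sequences $1/(t-s)!$, where each $s$ precedes the first index. Then $\PP(\xi=0)\leq2p\rho^m$.
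\item[(iii)] A value of $(x_s)_{s<t}$ determines the number $\lambda$ of live indices below $t$. If the bits are ordinary, this value has probability at most $\rho^\lambda$. The same holds over $\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $0\leq i<p$ and consider the event that $\xi=\xi^0$ and $\nu=i+m$. Condition on the bits up to and including the index of the $i$-th nonzero $x_s$; for $i=0$ there is no conditioning. Any two continuations in the event give vectors $(x_s)_{s<\min J}$ which differ in at most $2m$ places and have the same state on $J$. By lemma \ref{vdm}, these vectors are equal. So the event forces $m$ specified later bits to be $1$. Apply $(*)$ and sum over $i$.

(ii) If $\nu<m$, then $\xi\neq0$ by lemma \ref{vdm}. Now use (i).

(iii) The values $x_s$ determine the values $y_s$ by (\ref{rec}), and hence the bit $b_s=x_s/y_s$ at each live index.
\end{proof}

The next two lemmas are over $\Q$.

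\begin{lem}\label{rolle}
Consider $(\ref{rec})$ on the indices $t\geq m$, with arbitrary bits and with input $u_t=\sum_{s=0}^{m-1}c_s/(t-s)!$, where the $c_s$ are not all zero. Then $y_t=0$ for at most $m-1$ values of $t$.
\end{lem}

\begin{proof}
For $t\geq m-1$, define the nonzero polynomial
$$P_t(z)=\sum_{s=0}^{m-1}c_s\frac{z^{t-s}}{(t-s)!}-\sum_{s=m}^{t}x_s\frac{z^{t-s}}{(t-s)!}.$$
For $t\geq m$ we have $P_t'=P_{t-1}$, $P_t(0)=-b_ty_t$ and $P_t(1)=(1-b_t)y_t$. So $P_t$ vanishes at an endpoint of $[0,1]$, and at both endpoints if $y_t=0$. By Rolle's theorem, $P_t$ has no more distinct zeros in $(0,1)$ than $P_{t-1}$, and strictly fewer if $y_t=0$. Finally, $P_{m-1}$ has degree at most $m-1$.
\end{proof}

\begin{lem}\label{density}
Define rational sequences $y^{(i)}_a$, for all $i,a\geq0$, by $(\ref{rec})$ and $(\ref{input})$. Suppose that all bits are ordinary, except that the first bit of row $0$ is zero. Then for each $i\geq1$,
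$$\sum_{a<\ell}\PP\big(y^{(i)}_a=0\big)=o(\ell)\qquad\text{as }\ell\to\infty.$$
\end{lem}

\begin{proof}
We first show that almost surely each row has infinitely many live indices. In row $0$ every index is live, by (\ref{B}). Suppose the assertion holds for row $i-1$, and condition on the rows before $i-1$. By lemma \ref{spread}(iii), the law of $x^{(i-1)}$ has no atoms. By (\ref{input}), neither does the law of $u^{(i)}$. If row $i$ has finitely many live indices, then (\ref{gen}) places $u^{(i)}$ in the countable set $\Q[z]+e^z\Q[z]$. This has probability zero.

Now fix integers $m$ and $K$, and let $\lambda_m$ be the number of live indices below $m$ in row $i$. Condition on the earlier rows and on the bits of row $i$ with indices $\geq m$. Suppose two choices of the first $m$ bits give different vectors $(x^{(i)}_s)_{s<m}$. Then lemma \ref{rolle} applies to the difference of the two sequences $y^{(i)}$, so these sequences agree at fewer than $m$ indices $a\geq m$.

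Hence, for all but $4^mm$ indices $a\geq m$, all choices which give $y_a^{(i)}=0$ share the same vector $(x^{(i)}_s)_{s<m}$. For these $a$, the conditional probability that $y^{(i)}_a=0$ and $\lambda_m\geq K$ is at most $\rho^K$, by lemma \ref{spread}(iii). Therefore
$$\limsup_{\ell\to\infty}\frac1\ell\sum_{a<\ell}\PP\big(y^{(i)}_a=0\big)\leq\rho^K+\PP(\lambda_m<K).$$
Let $m\to\infty$, and then $K\to\infty$.
\end{proof}

\subsection{The Fourier coefficients of a seed}\label{seed}

Read the right margin and seed in order of increasing depth $t$, and run (\ref{rec}) with $u_t=1/t!$ and $b_t=\eps_{n-t}$. Let $X$ be the vector of the values $x_t$ on the seed, so that
$$X_t=\eps_{n-t}\,G(n-t,n)\qquad(\ell<t\leq\ell+7\ell^6).$$
Let $\cG_i$ be the event that the state on the first $w$ places of cell $i$ is nonzero modulo every prime in $(n/4,n)$. It depends only on the margin and the cells before $i$. Let $\cG$ be the intersection of the $\cG_i$. Lemma \ref{spread}(ii) gives
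\begin{equation}\label{good}
\PP(\cG)\geq1-2n^3\rho^{w/2}=1-o(1).
\end{equation}

\begin{lem}\label{amplify}
Let $m\geq2$ be even, and suppose $\|\alpha\|\geq2^{-m/2}$. Then $\big\|\binom ma\alpha\big\|\geq1/(2m)$ for some $0\leq a\leq m/2$.
\end{lem}

\begin{proof}
Since $\binom m{m/2}\geq2^{m/2}$, there is a least $a\leq m/2$ with $\binom ma\|\alpha\|\geq1/(2m)$. Consecutive binomial coefficients have ratio at most $m$, so $\binom ma\|\alpha\|\leq1/2$. This number is therefore equal to $\|\binom ma\alpha\|$.
\end{proof}

\begin{prop}\label{spectrum}
Let $q\leq e^{2\ell}$ be a product of distinct primes in $(n/4,n)$. Fix the bits of the right margin, and for $\theta\in(\Z/q)^{7\ell^6}$ put
$$F(\theta)=\E\big[\one_{\cG}\,\ee(\theta\cdot X/q)\big],$$
where $X$ is reduced modulo $q$. Then $|F(\theta)|>e^{-3\ell}$ for at most $\exp(\ell^{5.2})$ vectors $\theta$.
\end{prop}

\begin{proof}
Let $X[i]\in(\Z/q)^L$ be the part of $X$ in cell $i$, and let $\cF_i$ be the $\sigma$-algebra generated by the first $i$ cells. For $\vartheta\in(\Z/q)^L$ put
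$$\phi_i(\vartheta)=\E\big[\ee(\vartheta\cdot X[i]/q)\mid\cF_{i-1}\big].$$
We first show that, for $i\geq2$ and $\vartheta\neq0$,
\begin{equation}\label{gap}
\E\big[\,|\phi_i(\vartheta)|\ \big|\ \cF_{i-2}\big]\leq1-\ell^{-2.1}\qquad\text{on }\cG_{i-1}.
\end{equation}

Fix the first $i-2$ cells so that $\cG_{i-1}$ holds. Choose an index $t$ in cell $i$ and a prime $p\mid q$ with $\vartheta_t\not\equiv0\pmod p$. Let $Y(A)\in\Z/q$ be the value of $y_t$ when $A$ is the set of ones in cell $i-1$, and cell $i$ has no ones before $t$. The set of ones in cell $i$ equals $\emptyset$ with probability at least $1/(4L)$, and likewise equals $\{t\}$ with probability at least $1/(4L)$. Since $|1+\ee(\alpha)|\leq2-8\|\alpha\|^2$, we get
\begin{equation}\label{twopoint}
|\phi_i(\vartheta)|\leq1-L^{-1}\|\vartheta_tY(A)/q\|^2.
\end{equation}

By $\cG_{i-1}$, there is a place $s<w$ in cell $i-1$ at which the state has a value $\zeta\not\equiv0\pmod p$. Let $T=T(s,a,a')$. An alternating sum over the subsets of $T$ retains exactly the chains which pass through every point of $T$. Thus
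$$\sum_{A\subseteq T}(-1)^{|A|}Y(A)=\frac{\zeta}{a!\,(g-a)!\,a'!\,(w-a')!\,t'!}=c\binom ga\binom w{a'},$$
where $t'$ is the distance from the last point of $T$ to $t$, and $c=\zeta/(g!\,w!\,t'!)$. This remains valid when $a$ or $a'$ is zero.

The residue $\vartheta_tc$ is nonzero and does not depend on $a$ or $a'$. So $\|\vartheta_tc/q\|\geq e^{-2\ell}\geq2^{-g/2}$. Also $1/(2g)\geq2^{-w/2}$. Applying lemma \ref{amplify} first with $m=g$ and then with $m=w$, we find $a,a'$ such that
$$\Big\|\binom ga\binom w{a'}\frac{\vartheta_tc}q\Big\|\geq\frac1{2w}.$$
One of the at most $32$ subsets $A$ of $T$ then has $\|\vartheta_tY(A)/q\|\geq1/(64w)$. This subset occurs in cell $i-1$ with probability at least $1/(128gw^2)$. By (\ref{twopoint}), the left side of (\ref{gap}) is at most $1-(2^{19}w^4gL)^{-1}$. This proves (\ref{gap}).

Now put $K=\lceil\ell^{4.15}\rceil$, so that $q^L(1-\ell^{-2.1})^{2K}\leq q^{-L}$. Take $2K$ independent copies of the seed, with vectors $X^1,\ldots,X^{2K}$. Let $\cA_i$ be the event that $\cG_1,\ldots,\cG_i$ hold in every copy, and that
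$$X^1+\cdots+X^K-X^{K+1}-\cdots-X^{2K}$$
vanishes on the first $i$ cells. Given the first $i-1$ cells of all copies, the probability that this vector vanishes on cell $i$ is, by orthogonality, at most
$$q^{-L}\Big(1+\sum_{\vartheta\neq0}\prod_{l=1}^{2K}|\phi_i^l(\vartheta)|\Big).$$
Multiply by $\one_{\cA_{i-1}}$ and take expectations. In the terms with $\vartheta\neq0$, enlarge $\cA_{i-1}$ to the event that $\cA_{i-2}$ holds and $\cG_{i-1}$ holds in every copy. This event depends only on the first $i-2$ cells, so we may apply (\ref{gap}) to each copy. We obtain
$$\PP(\cA_i)\leq q^{-L}\,\PP(\cA_{i-1})+q^{-2L}\,\PP(\cA_{i-2})\qquad(i\geq2).$$
By induction, $q^{iL}\PP(\cA_i)\leq2^iq^L$. Orthogonality now gives
$$\sum_\theta|F(\theta)|^{2K}=q^{\ell^5L}\,\PP(\cA_{\ell^5})\leq2^{\ell^5}q^L.$$
The number of $\theta$ with $|F(\theta)|>e^{-3\ell}$ is thus at most $e^{6K\ell}2^{\ell^5}q^L\leq\exp(\ell^{5.2})$.
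\end{proof}

\subsection{Separating two signatures}

Call a prime $p$ \emph{admissible} if $n=kp+r$ with $k\in\{1,3\}$ and $n/\log n\leq r<p$. Such a prime lies in $(n/4,n)$. Put
$$j=(k+1)/2,\qquad d(p)=n-jp<n/2.$$
In the array of $p$, the rows before row $j$ lie in $[0,d(p)]$, and the other rows lie in $[n-d(p),n]$. By (\ref{lucas}),
\begin{equation}\label{local}
B(\eps)\bmod p\ \text{ depends only on the bits of depth at most }d(p).
\end{equation}
The right seed lies in row $k$, where it occupies the columns
$$J=[D,\,r-\ell),\qquad D=r-\ell-7\ell^6\geq \frac n{2\log n}.$$
The left seed lies in row $0$, after column $\ell$.

\begin{defn}
For $0\leq a<\ell$, the prime $p$ \emph{detects} the position $jp+a$ in $\eps$ if $y_a^{(j)}\not\equiv0\pmod p$. It detects the position $n-jp-a$ in $\eps$ if it detects $jp+a$ in the reverse of $\eps$. It detects no other positions.
\end{defn}

Both of these positions have depth $d(p)-a$. Whether $p$ detects $jp+a$ depends only on the bits to the left of that position.

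Let $\ell+7\ell^6\leq M<n/2-\ell$. The \emph{block} $M$ consists of the $2\ell$ positions with depth in $(M,M+\ell]$. The \emph{primes of the block} are the admissible primes with $d(p)\in(M,M+\ell]$.

\begin{prop}\label{separate}
Let $v>n/2$ be a position in the block $M$. Let $\eps,\eps'$ be fixed assignments of bits to the positions below $n-M$, which agree outside the block and differ at $v$. Let $q\leq e^{2\ell}$ be a product of distinct primes of the block, each of which detects $v$ in $\eps$. Complete $\eps$ and $\eps'$ by the same random bits, with the law of \S\ref{model}. Then
$$\PP\big(\cG\text{ holds and }B(\eps)\equiv B(\eps')\bmod q\big)\leq2/q.$$
\end{prop}

\begin{proof}
Write $\Delta$ for the value of a quantity at $\eps$ minus its value at $\eps'$. Fix a prime $p\mid q$ and work in its array, over $\F_p$. Put $d=d(p)-M\leq\ell$. The block meets the array in the last $d$ columns of row $j-1$ and the first $d$ columns of row $j$. So $\Delta x^{(i)}$ for $i<j$, and hence $\Delta u^{(j)}$, vanish on the columns below $r-\ell$.

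Let $\xi$ be the difference of the two states of row $k$ on $J$. It does not depend on the right margin or the right seed. In (\ref{lucas}), sort the chains which meet the right seed by their first point in it. After that point a chain stays in row $k$. This gives
\begin{equation}\label{linear}
\Delta B\equiv c_p-k!\,r!\sum_{a\in J}\xi_aX_{r-a}\pmod p,
\end{equation}
where $c_p$ is the contribution of the other chains and does not depend on the right seed. We claim that for each fixed set $\Theta\subseteq\F_p^J$,
\begin{equation}\label{avoid}
|\Theta|\leq\exp(\ell^{5.2})\quad\Longrightarrow\quad\PP(\xi\in\Theta)\leq e^{-3\ell}.
\end{equation}
In the proof of this claim, a live index means one at which $\Delta y\neq0$.

\emph{Row $j$ has many live indices.} The vector $(\Delta x^{(j)}_s)_{s<d}$ is fixed, and it is nonzero. For if it were zero, then $\Delta y_s^{(j)}=0$ for all $s<d$, and at the column $a<d$ of $v$ we would have $\Delta x_a^{(j)}=\pm y_a^{(j)}\neq0$. On the columns $[d,r-\ell)$, the differences $\Delta x^{(j)},\Delta y^{(j)}$ satisfy (\ref{rec}) with the common random bits and with input
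$$-\sum_{s<d}\frac{\Delta x^{(j)}_s}{(t-s)!}.$$
The bits in $[d,D)$ are ordinary. Apply lemma \ref{spread}(ii) with $m=\lceil\ell^{1.1}\rceil$. Except with probability $2n^2\rho^m$, every interval of length $2m$ in $[d,D)$ contains a live index. In that case row $j$ has at least $\ell^{5.8}$ live indices in $[d,D)$.

\emph{Row $k$ has many live indices.} If $k=1$, then $j=k$ and this has just been shown. Suppose $k=3$ and $j=2$. On the columns $[0,r-\ell)$, the differences in row $3$ satisfy (\ref{rec}) with input $-e^z\Delta x^{(2)}(z)$. By (\ref{gen}), the values of $\Delta x^{(3)}$ and $\Delta y^{(3)}$ on $[0,D)$ determine those of $\Delta x^{(2)}$ on $[0,D)$.

If row $3$ has fewer than $\ell^{5.6}$ live indices below $D$, we can specify these values by listing the column, the value of $\Delta y^{(3)}$ and the bit at each live index. This leaves at most $(2p^2)^{\ell^{5.6}+1}$ possibilities. By lemma \ref{spread}(iii) applied to row $2$, the probability that this happens while row $2$ has at least $\ell^{5.8}$ live indices in $[d,D)$ is at most
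$$(2p^2)^{\ell^{5.6}+1}\rho^{\ell^{5.8}}\leq\exp(-\ell^5).$$

\emph{Proof of $(\ref{avoid})$.} Now put $m=\lceil\ell^{5.4}\rceil$, and let $\nu$ be as in lemma \ref{spread} for the difference recursion in row $k$. Given the earlier rows, its input is fixed. Whether an index is live is decided before its bit is read, so the bits at successive live indices below $D$ are independent and ordinary. By Chernoff's bound, the probability that there are at least $\ell^{5.6}$ such indices but $\nu<m$ is at most $\exp(-\ell^5)$. Together with the two preceding steps, this gives $\PP(\nu<m)\leq e^{-4\ell}$. Since $|J|\geq2m$, lemma \ref{spread}(i) yields
$$\PP(\xi\in\Theta)\leq e^{-4\ell}+2p\rho^m|\Theta|\leq e^{-3\ell}.$$

We now combine the congruences (\ref{linear}) for all $p\mid q$ by the Chinese remainder theorem:
$$\Delta B\equiv c+\Xi\cdot X\pmod q.$$
Here $c$ does not depend on the right seed, and $\Xi$ depends on neither the right seed nor the right margin. Fix that margin. For a nonzero $b\in\Z/q$, choose $p\mid q$ with $p\nmid b$. Then $b\,\Xi$ determines the vector $\xi$ belonging to $p$. By proposition \ref{spectrum} and (\ref{avoid}), we have $|F(b\,\Xi)|>e^{-3\ell}$ with probability at most $e^{-3\ell}$. Averaging first over the seed, we get
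$$\big|\E[\one_\cG\,\ee(b\,\Delta B/q)]\big|\leq\E\,|F(b\,\Xi)|\leq2e^{-3\ell}.$$
Averaging over all $b\in\Z/q$ bounds the required probability by $1/q+2e^{-3\ell}\leq2/q$.
\end{proof}

\subsection{The entropy of the residues}

We use the following result, which is corollary 1.4 of \cite{GM}. Here $\pi(x)$ is the number of primes up to $x$.

\begin{thm}[Guth--Maynard]\label{gm}
Let $\gamma>0$ and $R^{2/15+\gamma}\leq y\leq R^{0.99}$. For all but $O(R\exp(-(\log R)^{1/4}))$ integers $x\in[R,2R]$,
$$\pi(x+y)-\pi(x)=\frac y{\log x}+O_\gamma\big(y\exp(-(\log x)^{1/4})\big).$$
\end{thm}

Let $\cP$ be either the set of all admissible primes (the \emph{first case}), or the set of those with $k=1$ (the \emph{second case}). Put
$$\Lambda=\min\Big(h,\frac{1+h}3\Big)\ \text{ in the first case},\qquad\Lambda=\min\Big(h,\frac12\Big)\ \text{ in the second}.$$
Fix a small $\eta>0$. We write $\eta_1,\eta_2,\eta_3$ for positive numbers which depend only on $\eta$ and $\delta$, and tend to zero with $\eta$. Shannon entropy is denoted by $\HH$.

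\begin{prop}\label{entropy}
Let $\eps$ be the random signature of \S\ref{model}. Let $Z$ be the list of residues of $B(\eps)$ modulo the primes $p\in\cP$ with $d(p)\leq(1/2-\eta)n$. Then $\HH(Z)\geq(\Lambda-\eta_3)n$ for all large $n$.
\end{prop}

\begin{proof}
\emph{Choice of blocks.} Let $\eta n\leq M\leq(1/2-\eta)n-\ell$. Put $\kappa=3/2$ if we are in the first case and $M>n/3$, and put $\kappa=1$ otherwise. Call the block $M$ \emph{regular} if
\begin{equation}\label{regular}
\Big|\sum_{\substack{p\in\cP\\ t\leq d(p)\leq M+\ell}}\log p\ -\ \kappa\,(M+\ell-t)\Big|\leq\eta\ell\qquad\text{for all }M<t\leq M+\ell.
\end{equation}
Discard the $o(n)$ values of $M$ within $n/\log n$ of $n/3$. The primes with $k=1$ in this sum are then all the primes in $[n-M-\ell,\,n-t]$. Primes with $k=3$ occur only when $\kappa=3/2$, and they are then all the primes in $[(n-M-\ell)/2,\,(n-t)/2]$.

Cover these two ranges, starting from their left ends, by $O(\eta^{-2})$ consecutive intervals with integer endpoints and length $y=\lfloor\eta^2\ell\rfloor$. Each endpoint is an at most two-to-one function of $M$. Since $1/7>2/15$, theorem \ref{gm} applies. It shows that, for all but $o(n)$ values of $M$, the left side of (\ref{regular}) is $O(\eta^2\ell)$ for every $t$.

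We can therefore choose a residue class modulo $\ell$ in which all but $o(n/\ell)$ values of $M$ give regular blocks. From now on we use only the regular blocks in this class. They are disjoint. For each of them, the product of its primes in $\cP$ is at most $e^{2\ell}$.

\emph{Most positions are detected by most primes.} For $a<\ell$, regard $y_a^{(j)}$ as a rational number. It is computed from the first $\ell$ columns of rows $0,\ldots,j$, which avoid both seeds. So its law is the one in lemma \ref{density}, and depends on $p$ only through $j$.

By \S\ref{array}, $j!\,a!\,y_a^{(j)}$ is a signed count of some of the ordered set partitions of a set of size $j+a$. It is therefore an integer of absolute value at most $(\ell+1)^{\ell+1}$. If it is nonzero, it has at most $\ell+1$ admissible prime factors. Hence, for each $j\in\{1,2\}$, summing over the admissible primes with that value of $j$,
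\begin{equation}\label{missed}
\begin{split}
\sum_p\sum_{a<\ell}\PP\big(y_a^{(j)}\equiv0\bmod p\big)&\leq\pi(n)\sum_{a<\ell}\PP\big(y_a^{(j)}=0\big)+\ell(\ell+1)\\
&=o(\ell n/\log n).
\end{split}
\end{equation}

Let $v$ be a position of depth $t$ in the block $M$. Let $q_v$ be the product of the primes of the block which lie in $\cP$ and detect $v$. Call $v$ \emph{poor} if
$$\log q_v<\kappa\,(M+\ell-t)-2\eta\ell.$$
By (\ref{regular}), a poor position is missed by at least $\eta\ell/\log n$ primes with $t\leq d(p)\leq M+\ell$. By (\ref{missed}) and its mirror image, the expected total number of poor positions is $o(n)$.

Let $\cT_M$ be the event that, for every $M<t\leq M+\ell+1$, the observed word on the positions of the block of depth less than $t$ has probability at most $e^{-2h(t-M)+\eta\ell}$. The strong law of large numbers gives $\PP(\cT_M)=1-o(1)$. Let $\mathcal E_M$ be the event that $\cT_M$ holds, that $\cG$ and its mirror image hold, and that the block has at most $\eta\ell$ poor positions. By (\ref{good}) and Markov's inequality,
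\begin{equation}\label{mostly}
\sum_M\big(1-\PP(\mathcal E_M)\big)=o(n/\ell).
\end{equation}

\emph{The entropy of one block.} Let $Z_M$ be the list of residues of $B(\eps)$ modulo the primes of the block which lie in $\cP$. Obtain $\eps'$ from $\eps$ by resampling the bits of the block independently, and put
$$\omega=\PP\big(Z_M(\eps')=Z_M(\eps)\mid\eps\big).$$
By (\ref{local}), $\omega$ is the conditional probability of the observed value of $Z_M$, given the bits of depth at most $M$. Thus
\begin{equation}\label{cond}
\HH\big(Z_M\mid\text{bits of depth}\leq M\big)=\E[-\log\omega].
\end{equation}

Say that $\eps'$ is \emph{$t$-close} if it differs from $\eps$ in at most $\eta\ell$ positions of depth less than $t$. There are at most $e^{2\ell h(\eta/2)}$ ways to choose these positions. Changing one bit multiplies the probability of a word by at most $1/\min(\delta,1-\delta)$. So on $\cT_M$,
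\begin{equation}\label{close}
\PP(\eps'\text{ is $t$-close}\mid\eps)\leq e^{-2h(t-M)+\eta_1\ell}.
\end{equation}

Suppose $\mathcal E_M$ holds. If $\eps'$ differs from $\eps$ only at poor positions, then it is $(M+\ell+1)$-close. Otherwise, among the positions where they differ and which are not poor, take one of least depth. Call it $v$, and its depth $t$. The following event then holds:
$$\mathcal D_v:\quad\cT_M\text{ holds},\quad v\text{ is not poor},\quad\eps_v\neq\eps'_v,\quad\eps'\text{ is $t$-close}.$$

For fixed $v>n/2$, both $\mathcal D_v$ and $q_v$ are determined by the bits of $\eps$ and $\eps'$ below $n-M$. We may therefore condition on these bits and apply proposition \ref{separate} with $q=q_v$. For $v<n/2$ we use the mirror image of that proposition. Together with (\ref{close}), this gives
$$\E[\one_{\mathcal E_M}\,\omega]\leq e^{-2h\ell+\eta_1\ell}+4\sum_{t=M+1}^{M+\ell}e^{-2h(t-M)+\eta_1\ell}\;e^{-\kappa(M+\ell-t)+2\eta\ell}\leq e^{-(\mu-\eta_2)\ell},$$
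where $\mu=\min(2h,\kappa)$. By Markov's inequality, $-\log\omega\geq(\mu-\eta_2-\eta)\ell$ with probability at least $\PP(\mathcal E_M)-e^{-\eta\ell}$. Since $\omega\leq1$, the entropy (\ref{cond}) is at least
\begin{equation}\label{oneblock}
\big(\PP(\mathcal E_M)-e^{-\eta\ell}\big)(\mu-\eta_2-\eta)\,\ell.
\end{equation}

\emph{Summing over the blocks.} By (\ref{local}), the bits of depth at most $M$ determine $Z_{M'}$ for every earlier block $M'$. So, by the chain rule, $\HH(Z)$ is at least the sum of the entropies (\ref{cond}). By (\ref{mostly}) and (\ref{oneblock}), in the first case
$$\frac{\HH(Z)}n\geq\frac13\min(2h,1)+\frac16\min\Big(2h,\frac32\Big)-\eta_3.$$
Since $2h\leq2\log2<3/2$, the right side equals $\Lambda-\eta_3$. In the second case the bound is $\frac12\min(2h,1)-\eta_3$, which again equals $\Lambda-\eta_3$.
\end{proof}

\subsection{Proof of theorems \ref{main}, \ref{falls} and \ref{residues}}

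Suppose that $f/N\to\delta\in(0,1)$. Let $\Omega$ be the event that the bits of $\eps$ of depth at most $(1/2-\eta)n$ can be completed to a signature with exactly $f$ falls. With probability $1-o(1)$, these bits contain $(1-2\eta)\delta n+o(n)$ ones. The remaining $2\eta n+O(1)$ positions must then receive $2\eta\delta n+o(n)$ ones, which is possible. So $\PP(\Omega)=1-o(1)$.

Let $W$ be the number of values which $Z$ takes on $\Omega$. Since $Z$ takes at most $2^N$ values in all,
$$\HH(Z)\leq\log2+\log W+(1-\PP(\Omega))\,N\log2.$$
Proposition \ref{entropy} gives $\log W\geq(\Lambda-\eta_3-o(1))n$.

By (\ref{local}), completing the signature does not change $Z$. So $Z$ takes at least $W$ values on the signatures with exactly $f$ falls. On these signatures $B(\eps)=(-1)^fC(\sigma)$. Letting $\eta\to0$, we conclude that their up-down numbers occupy at least $e^{(\Lambda-o(1))N}$ residue classes modulo the product of the primes in $\cP$.

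Since $\log\binom Nf=hN+o(N)$, the first case gives the inequality of theorem \ref{falls} along every sequence with $f/N\to\delta\in(0,1)$. If $f/N$ tends to $0$ or $1$, then $\binom Nf=e^{o(N)}$ and the inequality is trivial. Every sequence of ratios $f/N$ has a convergent subsequence, so the estimate is uniform in $f$. This proves theorem \ref{falls}. Taking $f=\lfloor N/2\rfloor$ gives theorem \ref{main}.

In the second case, every prime in $\cP$ divides $\Pi$, and $\delta=1/2$ gives $\Lambda=1/2$. By the prime number theorem, $\log\Pi=N/2+o(N)$. This proves theorem \ref{residues}. \hfill$\square$

\end{document}
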